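\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\A}{\mathcal{A}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\ul}{u^{\mathrm L}}
\newcommand{\ur}{u^{\mathrm R}}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Graph}{Graph}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\meas}{meas}

\begin{document}

\title[Global structure of BV solutions from $L^1$ stability]
{A short proof of the global structure theorem for admissible BV solutions to
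piecewise genuinely nonlinear conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bianchini and Yu proved that an admissible solution with small total variation
of a strictly hyperbolic, piecewise genuinely nonlinear system in one space
dimension is continuous outside countably many Lipschitz curves and countably
many interaction points, and they described it near every other jump. We give a
short proof of this theorem which uses no approximate solutions.

Comparing $u$ with its own translates in the $L^1$ stability estimate, we show
that at all but countably many points the function $f(u)-\sigma u$ is continuous
for some speed $\sigma$. Near such a point $u$ stays close to finitely many
states, the Liu condition puts these states in order, and the shock curves are
boundaries of level sets.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the pointwise behaviour of solutions with small total
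variation to the $N\times N$ system of conservation laws
\begin{equation}\label{e:cp}
\begin{cases}
u_t+f(u)_x=0, & t>0,\ x\in\R,\\
u(0,\cdot)=\bar u, & \bar u\in \mathrm{BV}(\R;\Omega).
\end{cases}
\end{equation}
The flux $f$ is smooth on the open set $\Omega\subset\R^N$ and strictly
hyperbolic: $Df(w)$ has real eigenvalues $\lambda_1(w)<\dots<\lambda_N(w)$, with
smooth right eigenvectors $r_i(w)$.

In the terminology of \cite{BY}, the system is \emph{piecewise genuinely
nonlinear} if, for every $i$, the zeros of $\nabla\lambda_i\cdot r_i$ form
finitely many hypersurfaces, crossed in a fixed order by the integral curves of
$r_i$, and
\begin{equation}\label{e:pgn}
\nabla(\nabla\lambda_i\cdot r_i)\cdot r_i\neq0
\qquad\text{wherever}\qquad \nabla\lambda_i\cdot r_i=0 .
\end{equation}
We shall need only \eqref{e:pgn}.

Two distinct states $a,b$ form a \emph{discontinuity} $[a,b]$ with speed $\sigma$
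if they satisfy the Rankine--Hugoniot relation
\begin{equation}\label{e:rh}
f(b)-f(a)=\sigma(b-a).
\end{equation}
For nearby states this means that $b$ lies on one of the $N$ Hugoniot curves
through $a$. We then write $b=S_i[a](s)$ and $\sigma=\hat\sigma_i[a](s)$. The
discontinuity is \emph{Liu admissible} if\footnote{The inequality is the same for
both signs of $s$, since admissibility does not depend on the orientation of
$r_i$. For $s<0$ it is misprinted in the arXiv version of \cite{BY}; compare
\cite{ACM}.}
\begin{equation}\label{e:liu}
\hat\sigma_i[a](s)\le\hat\sigma_i[a](s')
\qquad\text{for all $s'$ between $0$ and $s$.}
\end{equation}
Suppose that equality holds for exactly $l$ values $s_1,\dots,s_l$ strictly
between $0$ and $s$, listed from $0$ towards $s$, and put
\[
u_0=a,\qquad u_j=S_i[a](s_j)\quad(1\le j\le l),\qquad u_{l+1}=b .
\]
Then $[a,b]$ is \emph{simple} if $l=0$. Otherwise it is the \emph{composition} of
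the waves $[u_0,u_1],\dots,[u_l,u_{l+1}]$, all of which have speed $\sigma$.

As in \cite{BY}, the \emph{Liu admissible solution} of \eqref{e:cp} is the
trajectory of the vanishing viscosity semigroup of Bianchini and Bressan
\cite{BB}, normalized to be right continuous in $x$ at every time. By \cite{BDL},
every weak solution with values in the domain of the semigroup and with Liu
admissible shocks is such a trajectory.

The general theory of BV functions describes $u$ only in terms of approximate
limits, and only up to an $\mathcal H^1$-null set. That one can have true limits
and a countable exceptional set was shown for solutions of the Glimm scheme by
DiPerna \cite{DP} and Liu \cite{Liu}. Bressan and LeFloch \cite{BL} used front
tracking to treat genuinely nonlinear systems, and linearly degenerate fields
were added in \cite[Theorem 10.4]{Bre}. The piecewise genuinely nonlinear case
has a new feature: the components of a composite shock can merge or separate
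tangentially, so that several curves pass through a point where no interaction
takes place. Bianchini and Yu \cite{BY} handled this by splitting the approximate
fronts into subdiscontinuities and controlling these by a measure of interaction
and cancellation. Ancona, Caravenna and Marson \cite{ACM} extended their method
to balance laws.

We work with the exact solution only, and so we define interaction points
directly in terms of $u$. Set
\[
F_\sigma(w):=f(w)-\sigma w .
\]
A point $P=(t_0,x_0)$ with $t_0>0$ is a \emph{regular jump point} if
$u(t_0,\cdot)$ jumps at $x_0$ and, for some $\sigma\in\R$, the function
$F_\sigma(u)$ of the two variables $(t,x)$ is continuous at $P$. Informally, all
the waves entering or leaving $P$ have the same speed $\sigma$. The remaining
points of discontinuity of $u$ are the \emph{interaction points}, and $\Theta$ is
the set of these points.

We give a new proof of the main result of \cite{BY}, in the following form.

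\begin{theorem}\label{t:main}
Assume \eqref{e:pgn}, and let $u$ be the Liu admissible solution of \eqref{e:cp},
with $\TV(\bar u)$ sufficiently small. Then $\Theta$ is countable, and there is a
countable family $\T$ of Lipschitz curves $x=y(t)$ such that $u$ is continuous
outside $\Theta\cup\Graph(\T)$, while $u(t,\cdot)$ jumps at every point of
$\Graph(\T)$.

Let $u(t_0,\cdot)$ jump at $x_0$, with $P=(t_0,x_0)\notin\Theta$, and set
$\ul=u(t_0,x_0-)$, $\ur=u(t_0,x_0+)$. Then $[\ul,\ur]$ is a Liu admissible
discontinuity, say $\ur=S_i[\ul](s)$. It is either simple $(l=0)$ or the
composition of finitely many waves $[u_0,u_1],\dots,[u_l,u_{l+1}]$. In both cases
there are curves $y_1,\dots,y_{l+1}\in\T$, not necessarily distinct, with the
following properties.
\begin{itemize}
\item[(a)] $y_1(t_0)=\dots=y_{l+1}(t_0)=x_0$, and $y_1\le\dots\le y_{l+1}$ in a
neighbourhood of $t_0$.
\item[(b)] The outer limits are
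\[
\lim_{\substack{(t,x)\to P\\ x<y_1(t)}}u(t,x)=\ul,\qquad
\lim_{\substack{(t,x)\to P\\ x>y_{l+1}(t)}}u(t,x)=\ur .
\]
\item[(c)] Unless $y_j$ and $y_{j+1}$ coincide in a neighbourhood of $t_0$,
\[
\lim_{\substack{(t,x)\to P\\ y_j(t)<x<y_{j+1}(t)}}u(t,x)=u_j .
\]
\item[(d)] Every $y_j$ is differentiable at $t_0$, with
\[
\dot y_j(t_0)(\ur-\ul)=f(\ur)-f(\ul),
\]
and $\dot y_j(t_0)\le\hat\sigma_i[\ul](s')$ for all $s'$ between $0$ and $s$.
\end{itemize}
\end{theorem}

Conversely, (b) and (c) imply that $P$ is a regular jump point, because
$F_\sigma$ takes the same value at all the $u_j$. Thus $\Theta$ is the smallest
exceptional set for which the theorem holds, and nothing is lost by our
definition of interaction points.

In \cite{BY} the theorem rests on a convergence result for the fronts of
approximate solutions, which we neither use nor reprove. Here it rests on the
following statement.

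\begin{theorem}\label{t:count}
For every strictly hyperbolic system, whether or not \eqref{e:pgn} holds, the Liu
admissible solution with small total variation has at most countably many
interaction points.
\end{theorem}

The idea is that $\partial_xF_\sigma(u)=-(u_t+\sigma u_x)$ is a limit of
difference quotients between $u$ and its translates. These translates are again
solutions. Hence $L^1$ stability carries the smallness of the variation of
$F_\sigma(u)$ forward in time. To start the estimate \emph{before} $t_0$, we
observe that, except for countably many $t_0$, the local profile of
$u(t_0,\cdot)$ has already occurred, up to a small error, at uncountably many
slightly earlier times.

Apart from the Hugoniot curves and the structure of BV functions, the only input
is the well-posedness theorem of \cite{BB}, a paper on which \cite{BY} also
relies. Riemann solvers, interaction estimates, interaction measures and
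generalized characteristics do not enter the argument.

Several ingredients have precedents. Deriving BV bounds from $L^1$ stability and
translation invariance is classical for scalar equations \cite{Kr,Cr}. Good times
are selected by means of countably many local total variations in \cite{BDL},
where Lebesgue points are used and a null set of times is discarded. We use
instead an elementary counting lemma of the kind introduced by Young \cite{Yo}.
Comparisons of Hugoniot curves like Lemma \ref{l:hug} go back to Liu \cite{Liu},
and level sets are used to describe scalar solutions in \cite{BYs}.

The paper is arranged as follows.

In Section \ref{s:sol} we state the known results that we use and draw some
direct consequences.

Section \ref{s:count} contains the main estimate and the proof of Theorem
\ref{t:count}.

In Section \ref{s:hug} we describe the admissible discontinuities inside a level
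set of $F_\sigma$.

Theorem \ref{t:main} is proved in Section \ref{s:proof}, and Section \ref{s:gen}
records what remains true without \eqref{e:pgn}.

\section{Description of the admissible solution}\label{s:sol}

After an affine change of the unknown, we may assume that $\bar u(-\infty)=0$ and
$Df(0)=\diag(\lambda_1(0),\dots,\lambda_N(0))$. The $i$-th coordinate of a vector
$w$ is denoted by $w^i$. Let $B=[-\rho,\rho]^N$, where $\rho>0$ is small
depending only on $f$. The constants in $O(\rho)$ and $\lesssim$ also depend only
on $f$.

The letter $I$ always denotes a bounded open interval, and $I[d]$ is its open
$d$-neighbourhood, with $I[0]=I$. We write $u(t)=u(t,\cdot)$ and
\[
\osc(v;P):=\limsup_{Q\to P}|v(Q)-v(P)| .
\]

\subsection{Hugoniot curves}
We have $f(b)-f(a)=A(a,b)(b-a)$, where
$A(a,b)=\int_0^1Df(a+\vartheta(b-a))\,d\vartheta$. So \eqref{e:rh} says that
$b-a$ is an eigenvector of $A(a,b)$, and the implicit function theorem gives the
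following standard description \cite[Chapter 5]{Bre}. For $a\in B$ and
$|s|\le2\rho$,
\begin{equation}\label{e:hug}
S_i[a](s)=a+s\,\tilde r_i[a](s),\qquad
\hat\sigma_i[a](s)=\lambda_i(0)+O(\rho).
\end{equation}
Here $\tilde r_i$ and $\hat\sigma_i$ are smooth in $(a,s)$, and the vector
$\tilde r_i$ is bounded and has $i$-th coordinate equal to $1$. If two distinct
states $a,b\in B$ satisfy \eqref{e:rh}, then $b=S_i[a](b^i-a^i)$ and
$\sigma=\hat\sigma_i[a](b^i-a^i)$ for some $i$. By \eqref{e:hug}, the family $i$
is determined by $\sigma$.

It follows from this description and \eqref{e:liu} that the set
\[
\mathcal L:=\{(a,b)\in B\times B:\ a=b\ \text{ or $[a,b]$ is Liu admissible}\}
\]
is closed.

\subsection{The semigroup}
We quote the following from \cite[Theorem 1 and Section 13]{BB}. The last
inequality is formula (13.13) there; it combines $L^1$ stability with the finite
speed of propagation.

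\begin{theorem}[Bianchini--Bressan]\label{t:bb}
There are constants $\delta_0,L,\beta>0$ with the following property. For data
$\bar u,\bar v$ vanishing at $-\infty$ and with total variation less than
$\delta_0$, the vanishing viscosity limits $\S_t\bar u$, $\S_t\bar v$ exist. They
are weak solutions whose approximate jumps are Liu admissible. The maps $\S_t$
have the semigroup property, commute with translations in $x$, and satisfy
\begin{gather*}
\TV(\S_t\bar u)\le L\TV(\bar u),\qquad
\|\S_t\bar u-\S_{t'}\bar u\|_{L^1(\R)}\le L|t-t'|,\\
\|\S_t\bar u-\S_t\bar v\|_{L^1(I)}\le L\|\bar u-\bar v\|_{L^1(I[\beta t])}.
\end{gather*}
\end{theorem}

From now on $u(t)=\S_t\bar u$, and $M:=L\TV(\bar u)$ is so small that
$M<\delta_0$ and $u$ takes values in $B$. Thus
\begin{equation}\label{e:lip}
\TV(u(t))\le M,\qquad \|u(t)-u(t')\|_{L^1(\R)}\le L|t-t'| .
\end{equation}
We use the stability estimate only to compare $u$ with its translates: for
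$0\le t_1\le t$, $h\ge0$ and $k\in\R$,
\begin{equation}\label{e:stab}
\|u(t+h,\cdot+k)-u(t)\|_{L^1(I)}
\le L\,\|u(t_1+h,\cdot+k)-u(t_1)\|_{L^1(I[\beta(t-t_1)])}.
\end{equation}

By \eqref{e:lip} and the structure theorem for BV functions
\cite[Theorem 2.6]{Bre}, almost every $t>0$ is \emph{good} in the following
sense. At each jump point $x$ of $u(t)$ there is a speed $\lambda$ such that, as
$r\to0+$,
\begin{equation}\label{e:blow}
u(t+rt',x+rx')\longrightarrow
\begin{cases}u(t,x-)&\text{if }x'<\lambda t',\\
u(t,x+)&\text{if }x'>\lambda t',\end{cases}
\qquad\text{in }L^1_{\rm loc}(\R^2).
\end{equation}
By Theorem \ref{t:bb}, $[u(t,x-),u(t,x+)]$ is then a Liu admissible discontinuity
with speed $\lambda$.

\subsection{Local estimates}

\begin{lemma}\label{l:loc}
The solution $u$ has the following properties.
\begin{itemize}
\item[(i)] If $0\le t_1\le t$, then
$\TV(u(t);I)\le L\TV\big(u(t_1);I[\beta(t-t_1)]\big)$.
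\item[(ii)] If $h>0$ and $\sigma\in\R$, then
\[
\|u(t+h,\cdot+\sigma h)-u(t)\|_{L^1(I)}
\le h\sup_{t\le t'\le t+h}\TV\big(F_\sigma(u(t'));I[|\sigma|h]\big).
\]
\item[(iii)] If $h_n\to0+$ and $\sigma_n\to\sigma$, then for every $t\ge0$
\[
\TV\big(F_\sigma(u(t));I\big)\le\liminf_{n\to\infty}
\frac1{h_n}\|u(t+h_n,\cdot+\sigma_nh_n)-u(t)\|_{L^1(I)} .
\]
\item[(iv)] Let $\phi$ be Lipschitz on $B$ and $x_0\in I$. If
$\TV(\phi(u(t));I)\le\eta$ for all $t\ge0$ near $t_0$, then
$\osc(\phi(u);(t_0,x_0))\le2\eta$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), apply \eqref{e:stab} with $h=0$ on an interval compactly contained in
$I$, divide by $|k|$ and let $k\to0$.

Since $u$ is a weak solution and is continuous in time with values in
$L^1_{\rm loc}$, for all $t\ge0$ and $h>0$ we have, in the sense of
distributions in $x$,
\[
\frac{u(t+h,x+\sigma h)-u(t,x)}{h}
=-\partial_x\Big(\frac1h\int_0^hF_\sigma\big(u(t+t',x+\sigma t')\big)\,dt'\Big).
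\]
This gives (ii). Along the sequence $(h_n,\sigma_n)$, the average on the right
converges to $F_\sigma(u(t))$ in $L^1_{\rm loc}$. So (iii) follows from the lower
semicontinuity of the total variation.

In (iv), for $x\in I$ the value $\phi(u(t,x))$ is within $\eta$ of the mean of
$\phi(u(t))$ over $I$, and this mean is continuous in $t$ by \eqref{e:lip}.
\end{proof}

Let $0\le t_1<t_0$ or $t_1=t_0=0$, and let $I$ contain the closed interval with
centre $x_0$ and radius $\beta(t_0-t_1)$. Applying (i) and (iv) on a small
interval around $x_0$, we obtain
\begin{equation}\label{e:osc}
\osc(u;(t_0,x_0))\le2L\TV(u(t_1);I).
\end{equation}

\section{Countability of the interaction points}\label{s:count}

The first lemma shows that we may discard countably many times. The second one
selects them.

\begin{lemma}\label{l:line}
Each line $t=t_0$ contains at most countably many points of discontinuity of $u$.
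\end{lemma}

\begin{proof}
Suppose that $\osc(u;\cdot)>\e$ at $n$ points of the line. Surround them by
disjoint intervals and apply \eqref{e:osc} to each of them, with the same $t_1$
close to $t_0$. Summing, we get $n\e\le2LM$.
\end{proof}

\begin{lemma}\label{l:young}
Let $\A\subset\R$. For all but countably many $t\in\A$, the set
$\A\cap\,]t-\delta,t[$ is uncountable for every $\delta>0$.
\end{lemma}

\begin{proof}
Each exceptional $t$ belongs, for some rational $q$, to the set
\[
E_q=\{t\in\A:\ t>q\ \text{ and }\ \A\cap\,]q,t[\ \text{ is countable}\}.
\]
If $E_q\ne\emptyset$, choose a sequence $t_n\in E_q$ such that every element of
$E_q$ is at most some $t_n$. Then $E_q\subset\bigcup_n(\A\cap\,]q,t_n])$, which
is countable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:count}]
{\bf Step 1.} \emph{The exceptional times.}
Let $\e>0$ be rational, let $a,b\in\mathbb Q^N$, and let $I$ have rational
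endpoints. Denote by $\A(\e,a,b,I)$ the set of times $t\ge0$ for which there is a
point $\xi(t)\in I$ such that
\begin{equation}\label{e:A}
\begin{gathered}
|u(t)-a|<\e\ \text{ on }I\cap\{x<\xi(t)\},\qquad
|u(t)-b|<\e\ \text{ on }I\cap\{x>\xi(t)\},\\
\TV\big(u(t);I\setminus\{\xi(t)\}\big)<\e .
\end{gathered}
\end{equation}
The last quantity is the sum of the variations on the two open components. Let
$\mathcal N$ consist of $0$ and of the exceptional points, in the sense of Lemma
\ref{l:young}, of all these sets. Then $\mathcal N$ is countable. By Lemma
\ref{l:line}, it is enough to show that no point $P=(t_0,x_0)$ with
$t_0\notin\mathcal N$ is an interaction point.

Fix such a point, put $\ul=u(t_0,x_0-)$, $\ur=u(t_0,x_0+)$, and let $\e>0$ be
rational. Choose $I\ni x_0$ with rational endpoints such that
$\TV(u(t_0);I\setminus\{x_0\})<\e/2$. Choose $a,b\in\mathbb Q^N$ within $\e/2$ of
$\ul,\ur$ respectively. Then $t_0$ belongs to $\A:=\A(\e,a,b,I)$, and so
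\begin{equation}\label{e:unc}
\A\cap\,]t_0-\delta,t_0[\quad\text{is uncountable for every }\delta>0 .
\end{equation}

If $\ul=\ur$ we take $a=b$. Then $\TV(u(t_1);I)\le3\e$ for all $t_1\in\A$, and
\eqref{e:osc}, \eqref{e:unc} give $\osc(u;P)\le6L\e$. Since $\e$ is arbitrary,
$u$ is continuous at $P$.

From now on $d:=|\ur-\ul|>0$ and $\e<d/6$.

\smallskip
{\bf Step 2.} \emph{Two close profiles are almost translates of each other.}
Let $t_1<t_2$ belong to $\A$, and set
\[
h=t_2-t_1,\qquad \sigma'=\frac{\xi(t_2)-\xi(t_1)}{h}.
\]
Between $\xi(t_1)$ and $\xi(t_2)$ we have
$|u(t_2)-u(t_1)|\ge|a-b|-2\e\ge d/2$. Hence, by \eqref{e:lip},
\begin{equation}\label{e:slope}
|\sigma'|\le\Lambda:=2L/d .
\end{equation}
Let $I_m=\,]x_0-mr,x_0+mr[$, with $r>0$ so small that $I_3\subset I$. Put
$\kappa=\Lambda+\beta$ and $\delta=r/(2\kappa)$. We claim that, if $h\le\delta$,
\begin{equation}\label{e:key}
\|u(t_2,\cdot+\sigma'h)-u(t_1)\|_{L^1(I_2)}\le C\e h ,
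\end{equation}
where $C=4\kappa+2L(\Lip(f|_B)+\Lambda)$ does not depend on $\e$.

Indeed, the shift by $\sigma'h$ maps $I_2$ into $I$ and $\xi(t_1)$ to $\xi(t_2)$.
By \eqref{e:A}, the integrand in \eqref{e:key} is therefore at most $2\e$ almost
everywhere. So the points with $|x-\xi(t_1)|\le\kappa h$ contribute at most
$4\kappa\e h$.

The rest of $I_2$ consists of at most two open intervals $E$, and each of them
satisfies $E[\kappa h]\subset I\setminus\{\xi(t_1)\}$. By \eqref{e:A} and Lemma
\ref{l:loc}(i),
\[
\TV\big(u(t);E[\Lambda h]\big)\le L\e\qquad\text{for }t_1\le t\le t_2 .
\]
By Lemma \ref{l:loc}(ii), each $E$ contributes at most
$(\Lip(f|_B)+\Lambda)L\e h$. This proves \eqref{e:key}.

\smallskip
{\bf Step 3.} \emph{Propagation to a neighbourhood of $P$.}
By \eqref{e:unc} there is $\delta'\in\,]0,\delta[$ such that
$\A\cap[t_0-\delta,t_0-\delta']$ is infinite. This set contains pairs
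$t_{1,n}<t_{2,n}$ with $h_n=t_{2,n}-t_{1,n}\to0$. By \eqref{e:slope}, we may
assume that the corresponding slopes $\sigma'_n$ converge to some
$\sigma_\e\in[-\Lambda,\Lambda]$.

Let $|t-t_0|\le\delta'$. Then $0\le t-t_{1,n}\le2\delta$, so that
$I_1[\beta(t-t_{1,n})]\subset I_2$. From \eqref{e:stab} and \eqref{e:key} we get
\[
\|u(t+h_n,\cdot+\sigma'_nh_n)-u(t)\|_{L^1(I_1)}\le LC\e h_n .
\]
Lemma \ref{l:loc}(iii) now gives
\[
\TV\big(F_{\sigma_\e}(u(t));I_1\big)\le LC\e
\qquad\text{whenever }|t-t_0|\le\delta' ,
\]
and hence $\osc(F_{\sigma_\e}(u);P)\le2LC\e$ by Lemma \ref{l:loc}(iv).

Finally let $\e\to0$ along a sequence for which $\sigma_\e$ converges to some
$\sigma$. Then
\[
\osc(F_\sigma(u);P)\le2LC\e+|\sigma-\sigma_\e|\diam B\longrightarrow0 ,
\]
so $P$ is a regular jump point.
\end{proof}

\section{Discontinuities with a given speed}\label{s:hug}

Let $\ul,\ur\in B$ form a discontinuity of the $i$-th family with speed $\sigma$,
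and set
\[
G(w):=F_\sigma(w)-F_\sigma(\ul).
\]
For a zero $a\in B$ of $G$ and for $|\tau|\le\rho$, define
\[
\gamma_a(\tau):=S_i[a](\tau-a^i),\qquad
g_a(\tau):=(\tau-a^i)\big(\hat\sigma_i[a](\tau-a^i)-\sigma\big).
\]
The $i$-th coordinate of $\gamma_a(\tau)$ is $\tau$. By \eqref{e:rh} and
\eqref{e:hug},
\begin{equation}\label{e:G}
G(\gamma_a(\tau))=g_a(\tau)\,\tilde r_i[a](\tau-a^i).
\end{equation}
When $a=\ul$ we write simply $\gamma$ and $g$, and we put
\[
Z:=\{\gamma(\tau):\ |\tau|\le\rho,\ g(\tau)=0\}.
\]
Any two distinct zeros of $G$ in $B$ form a discontinuity with speed $\sigma$,
hence of the $i$-th family. In particular $Z\cap B$ is the set of all zeros of
$G$ in $B$.

\begin{lemma}\label{l:hug}
Assume \eqref{e:pgn}.
\begin{itemize}
\item[(i)] The function $g$ has finitely many zeros, so $Z$ is finite.
\item[(ii)] For distinct $a,b\in Z\cap B$, the discontinuity $[a,b]$ is Liu
admissible if and only if $(b^i-a^i)\,g\ge0$ between $a^i$ and $b^i$.
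\end{itemize}
\end{lemma}

\begin{proof}
(i) Suppose that the zeros of $g$ accumulate at $\tau_0$. Denote by $O_k$ any
smooth function of $\tau$ which is $O(|\tau-\tau_0|^k)$. Its derivative is then
$O_{k-1}$. By Rolle's theorem $g=O_4$. Write
$\gamma'=\sum_j\alpha_jr_j(\gamma)$. Differentiating \eqref{e:G}, we find
\[
(\lambda_j(\gamma)-\sigma)\,\alpha_j=O_3,\qquad j=1,\dots,N .
\]
For $j\ne i$ the first factor does not vanish, so $\alpha_j=O_3$. Since
$\gamma'\ne0$, it follows that $\alpha_i(\tau_0)\neq0$, and therefore
$\lambda_i(\gamma)-\sigma=O_3$. Moreover, for every smooth function $\psi$,
\[
\frac{d}{d\tau}\psi(\gamma)=\alpha_i\,(\nabla\psi\cdot r_i)(\gamma)+O_3 .
\]
Taking $\psi=\lambda_i$, we get $(\nabla\lambda_i\cdot r_i)(\gamma)=O_2$. Taking
next $\psi=\nabla\lambda_i\cdot r_i$, we get
$(\nabla(\nabla\lambda_i\cdot r_i)\cdot r_i)(\gamma)=O_1$. This contradicts
\eqref{e:pgn} at $\gamma(\tau_0)$.

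(ii) Condition \eqref{e:liu} says exactly that $(b^i-a^i)\,g_a\ge0$ between $a^i$
and $b^i$. So it suffices to show that $g_a$ and $g$ have the same sign. Fix
$\tau$, and let
\[
v=\gamma_a(\tau)-\gamma(\tau),\qquad
q=G(\gamma_a(\tau))-G(\gamma(\tau))
=\big(A(\gamma(\tau),\gamma_a(\tau))-\sigma\big)v .
\]
The matrix on the right is $\diag(\lambda_j(0)-\lambda_i(0))_j+O(\rho)$, and
$v^i=0$. Hence $|q^i|\lesssim\rho|v|$ and $|v|\lesssim|q|$. On the other hand,
\eqref{e:G} gives $q^i=g_a-g$ and $|q|\lesssim|g_a|+|g|$. For small $\rho$ we
conclude that
\[
|g_a-g|\le\tfrac12\big(|g_a|+|g|\big).
\]
Thus $g_a(\tau)$ and $g(\tau)$ are both positive, both negative or both zero.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

The set $\Theta$ is countable by Theorem \ref{t:count}. Every other point of
discontinuity of $u$ is a regular jump point. Let $P=(t_0,x_0)$ be such a point,
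with states $\ul,\ur$ and with $F_\sigma(u)$ continuous at $P$. Then
$F_\sigma(\ul)=F_\sigma(\ur)$, so $[\ul,\ur]$ is a discontinuity with speed
$\sigma$, of some family $i$. In the notation of Section \ref{s:hug},
\begin{equation}\label{e:Gcont}
G(u(t,x))\to0\qquad\text{as }(t,x)\to P .
\end{equation}
We assume that $(\ul)^i<(\ur)^i$. The other case reduces to this one by changing
the sign of the $i$-th coordinate.

\smallskip
{\bf Step 1.} \emph{Rounding $u$ to the finite set $Z$.}
Since $Z$ is finite and $\mathcal L$ is closed, we can fix $\eta>0$ such that
\begin{itemize}
\item the $i$-th coordinates of distinct points of $Z$ differ by more than
$4\eta$;
\item if $z,z'\in Z$, $(a,b)\in\mathcal L$, $|a-z|\le\eta$ and $|b-z'|\le\eta$,
then $(z,z')\in\mathcal L$.
\end{itemize}
By \eqref{e:Gcont} and the compactness of $B$, $\dist(u,Z)\to0$ at $P$. So on a
small open rectangle $J\times I_0$ containing $P$ there is a unique function
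$\pi$ with values in $Z$ such that $|u-\pi|\le\eta$, and
\begin{equation}\label{e:round}
u(t,x)-\pi(t,x)\to0\qquad\text{as }(t,x)\to P .
\end{equation}
Shrinking $I_0$, we may assume that $\pi(t_0,\cdot)$ equals $\ul$ to the left of
$x_0$ and $\ur$ to the right of $x_0$.

At two points where $\pi$ takes different values, the values of $u$ differ by at
least $2\eta$. By \eqref{e:lip}, each $\pi(t,\cdot)$ is therefore a right
continuous step function with finitely many jumps, all located at jumps of
$u(t)$, and
\begin{equation}\label{e:meas}
\meas\{x\in I_0:\ \pi(t,x)\ne\pi(t',x)\}\le\frac{L}{2\eta}|t-t'|,
\qquad t,t'\in J .
\end{equation}

\smallskip
{\bf Step 2.} \emph{Monotonicity.}
Let $t\in J$ be a good time. The jumps of $u(t)$ are admissible, and by the
choice of $\eta$ so are those of $\pi(t,\cdot)$. By Lemma \ref{l:hug}(ii),
$g\ge0$ on the interval swept by an upward jump of $\pi^i(t,\cdot)$, and $g\le0$
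on the interval swept by a downward jump. Two consecutive jumps in opposite
directions would sweep a common interval of positive length, on which $g$ would
vanish. Lemma \ref{l:hug}(i) excludes this. Hence $\pi^i(t,\cdot)$ is monotone on
$I_0$ at good times, and by \eqref{e:meas} at all times $t\in J$.

Choose an interval $I\ni x_0$ with rational endpoints, compactly contained in
$I_0$. By \eqref{e:meas}, we can shrink $J$ to an open interval with rational
endpoints, still containing $t_0$, such that for all $t\in J$ the function
$\pi(t,\cdot)$ takes
\begin{itemize}
\item the value $\ul$ both somewhere in $I$ and somewhere to the left of $I$;
\item the value $\ur$ both somewhere in $I$ and somewhere to the right of $I$.
\end{itemize}
Then, on $I$, the step function $\pi(t,\cdot)$ begins with $\ul$, ends with
$\ur$, and has nondecreasing $i$-th coordinate.

At a good time its jumps sweep the whole interval $[(\ul)^i,(\ur)^i]$. So $g\ge0$
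there, and $[\ul,\ur]$ is Liu admissible. By the definition of $g$, the finitely
many points of $Z$ whose $i$-th coordinate lies in this interval are exactly the
states $\ul=u_0,u_1,\dots,u_{l+1}=\ur$ of the decomposition of $[\ul,\ur]$.

\smallskip
{\bf Step 3.} \emph{The curves.}
For $j=1,\dots,l+1$ choose a rational number $\theta_j$ with
$u_{j-1}^i+\eta<\theta_j<u_j^i-\eta$, and define
\begin{equation}\label{e:y}
y_j(t):=\inf\{x\in I:\ u^i(t,x)>\theta_j\},\qquad t\in J .
\end{equation}
This is the point of $I$ where $\pi^i(t,\cdot)$ jumps across the level
$\theta_j$. In particular $u(t)$ jumps there, by at least $2\eta$. The curves
$y_j$ satisfy (a), and they are Lipschitz by \eqref{e:meas}. On $J\times I$,
\[
\pi(t,x)=\begin{cases}
\ul&\text{if }x<y_1(t),\\
u_j&\text{if }y_j(t)\le x<y_{j+1}(t),\\
\ur&\text{if }x\ge y_{l+1}(t),
\end{cases}
\]
so (b) and (c) follow from \eqref{e:round}.

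Let $\T$ be the family of all the curves obtained in this way, as $P$ ranges over
the regular jump points. By \eqref{e:y}, each of them is determined by the index
$i$, the sign chosen for the $i$-th coordinate, and the rational data
$J,I,\theta_j$. Hence $\T$ is countable. Its graphs consist of jump points and
contain all the regular jump points. This proves the first part of the theorem.

\smallskip
{\bf Step 4.} \emph{The speed.}
Almost every $t\in J$ is a good time at which $y_j$ is differentiable. For such
$t$ put $u^\pm=u(t,y_j(t)\pm)$. In $J\times I$ we have $u^i<\theta_j$ to the left
of the curve and $u^i>\theta_j$ to its right, and $(u^-)^i<\theta_j<(u^+)^i$. So
the speed $\lambda$ in \eqref{e:blow} must be $\dot y_j(t)$, and \eqref{e:rh}
becomes
\[
(\dot y_j(t)-\sigma)(u^+-u^-)=G(u^+)-G(u^-).
\]
Here $|u^+-u^-|\ge2\eta$, and by \eqref{e:Gcont} the right-hand side tends to $0$
as $t\to t_0$. Thus $\dot y_j(t)\to\sigma$ as $t\to t_0$ outside a null set.
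Since $y_j$ is Lipschitz, it is differentiable at $t_0$, with
$\dot y_j(t_0)=\sigma$. As $[\ul,\ur]$ is a Liu admissible discontinuity with
speed $\sigma$, this gives (d). \qed

\section{A remark on general strictly hyperbolic systems}\label{s:gen}

Assumption \eqref{e:pgn} was used only in Lemma \ref{l:hug}(i). Without it,
Section \ref{s:count} still gives the following.

\begin{corollary}
For every strictly hyperbolic system, the points of discontinuity of the Liu
admissible solution with small total variation are covered by countably many
Lipschitz curves $x=y(t)$. All but countably many of these points are jumps of
$u(t,\cdot)$ which satisfy the Rankine--Hugoniot relation.
\end{corollary}

\begin{proof}
The relation \eqref{e:rh} holds at regular jump points. By Theorem \ref{t:count},
it remains only to cover these points. Each of them has the form
$(t_0,\xi(t_0))$ with $t_0$ in one of the countably many sets $\A(\e,a,b,I)$ with
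$|a-b|>2\e$. On such a set $\xi$ is uniquely determined by \eqref{e:A}, and it is
Lipschitz by the argument for \eqref{e:slope}. It therefore extends to a
Lipschitz function on $\R$.
\end{proof}

In this generality one cannot ask that the curves consist of jump points. In the
example of \cite[Section 6]{BY}, the shocks of one family occupy a Cantor subset
of a line.

\end{document}
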